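\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Om}{\Omega}
\newcommand{\test}{C_c^\infty}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\al}{\alpha}
\newcommand{\e}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Non-homogeneous improvements with best constants\\ for the Hardy inequality of an arbitrary\\ $p$-superharmonic function}
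\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every positive $p$-superharmonic function generates an $L^p$-Hardy inequality. We prove that this inequality, with any number of terms of its logarithmic series expansion, admits a critical Sobolev remainder term with an explicit logarithmic weight. The only requirement on the ambient space is a Sobolev inequality. The constant is independent of the function and of the number of terms. For $p=2$ it is exactly the Sobolev constant of the space, and for $p\neq2$ it tends to an explicit value as the logarithmic scale grows. Weight and constant are optimal for every function with a pole. For $p\geq n$ we obtain Trudinger and H\"older remainder terms in the same generality. The results of Gkikas and Psaradakis \cite{GP} on the distance from a point are the case of the fundamental solution.
\end{abstract}

\section{Introduction}

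Let $\Om$ be an open subset of $\rn$ and $1<p<\infty$. If $G>0$ satisfies $-\Delta_pG\geq0$ in $\Om$, then
\be\label{Hardy}
 \int_\Om|\nabla u|^p\dx\geq\Big(\frac{p-1}{p}\Big)^p\int_\Om\frac{|\nabla G|^p}{G^p}|u|^p\dx\qquad\mbox{for all }u\in\test(\Om).
\ee
One tests the differential inequality with $|u|^pG^{1-p}$ and applies H\"older's inequality. Many of the sharp Hardy inequalities in use are of this form. The fundamental solution gives the classical one, and the distance to the boundary gives the one for convex domains. Green functions give the optimal Hardy weights of Devyver, Fraas and Pinchover \cite{DFP}, \cite{DP}.

\medskip

For the fundamental solution, the terms that can be added to \eqref{Hardy} have been studied in detail since the work of Brezis and V\'azquez \cite{BrV}. They involve the functions
\[
 X_1(s):=(1-\log s)^{-1},\qquad X_{i+1}:=X_1\circ X_i,\qquad Y_k:=X_1\cdots X_k,\qquad s\in(0,1].
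\]
In a bounded domain one can add a series of homogeneous terms with weights $Y_i^2(|x|/D)|x|^{-p}$; see \cite{FT} for $p=2$ and \cite{BFT2} for general $p$. After $k$ of these terms, and for $p<n$, one can still add
\be\label{remainder}
 C\bigg(\int_\Om|u|^{p^\star}Y_{k+1}^{1+p^\star/p}(|x|/D)\dx\bigg)^{p/p^\star},\qquad p^\star:=\frac{np}{n-p}.
\ee
This is due to Filippas and Tertikas \cite{FT} for $p=2$, in which case the best constant was found in \cite{AdFT}. For $p\neq2$ it is due to Gkikas and Psaradakis \cite{GP}, and it answered a question of \cite{BFT1}. For $p>n$ the Sobolev norm is replaced by a weighted H\"older seminorm \cite{Ps}, \cite{GP}. The proofs of \eqref{remainder} depend on polar coordinates, through Emden-Fowler transformations or spherical harmonics.

Homogeneous improvements are known for much more general $G$; see \cite{BFT1}, \cite{BFT2}, \cite{AS}, \cite{Co} and \cite{DD}. Critical Sobolev improvements have been obtained one geometry at a time. For the distance to a boundary or to a submanifold we refer to \cite{Mz}, \cite{FMT}, \cite{FL} and, for $p<2$, to the recent paper \cite{BKS}. For general subcritical Schr\"odinger forms, Pinchover and Tintarev \cite{PT} obtain a Sobolev remainder term with some positive weight, which is not explicit.

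\medskip

We show here that the remainder term \eqref{remainder} is present for every $G$, and that the fundamental solution is the worst case for both the weight and the constant. The simplest instance of our results reads as follows. For $n\geq3$ there is a number $T_n$ such that for every open set $\Om\subset\rn$, every superharmonic function $G\geq1$ on it and all $u\in\test(\Om)$
\be\label{simplest}
 \int_\Om|\nabla u|^2\dx-\frac14\int_\Om\frac{|\nabla G|^2}{G^2}u^2\dx\geq S_{n,2}\bigg(\int_\Om\frac{|u|^{2^\star}}{(T_n+\log G)^{1+2^\star/2}}\dx\bigg)^{2/2^\star}.
\ee
Here $S_{n,p}$ denotes the best constant in the Sobolev inequality of $\rn$.

\medskip

For the general statement, $\Om$ may be any Riemannian manifold without boundary, complete or not. The measure $\mathrm{d}x$ may have any smooth positive density, and $\Delta_p$ is taken with respect to it. We fix $\al\in\rr\setminus\{0\}$ and set
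\[
 H:=\frac{p-1}{p}\,\al,\qquad \kappa:=\frac{2(p-1)}{p}|H|^{p-2}.
\]
A function $\rho>0$ is called \emph{admissible} if
\[
 \log\rho\in W^{1,p}_{\rm loc}(\Om)\cap L^\infty_{\rm loc}(\Om),\qquad -\Delta_p(\rho^\al)\geq0\ \mbox{ weakly in }\Om,\qquad D_0:=\sup_\Om\rho<\infty.
\]
Thus $\al>0$ covers the supersolutions $G=\rho^\al$ that are bounded above, and $\al<0$ those that are bounded away from zero. For $D\geq D_0$ and $k\in\N\cup\{0\}$ we put
\[
 I_k[u;D]:=\int_\Om|\nabla u|^p\dx-\int_\Om\Big(|H|^p+\frac\kappa4\sum_{i=1}^kY_i^2(\rho/D)\Big)\frac{|\nabla\rho|^p}{\rho^p}|u|^p\dx.
\]
For $\rho=|x|$ and $\al=(p-n)/(p-1)$ this is the functional of \cite{BFT2} and \cite{GP}. Our only assumption on the space is a Sobolev inequality: for some $q\in(p,\infty)$, some $S>0$ and some measure $\nu$ with a locally integrable density,
\be\label{Sob}
 \int_\Om|\nabla u|^p\dx\geq S\bigg(\int_\Om|u|^q\dd\nu\bigg)^{p/q}\qquad\mbox{for all }u\in\test(\Om).
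\ee
Two positive one-dimensional constants will appear, namely
\[
 A:=\inf_{\psi\in\test(\rr)}\frac{\|\psi'-H\psi\|_p^p}{\|\psi\|_q^p},\qquad
 \cB(r):=\inf_{y\in\test(0,\infty)}\frac{\int_0^\infty y'^2\dd\tau}{\big(\int_0^\infty|y|^{2r}\tau^{-1-r}\dd\tau\big)^{1/r}},\quad r\geq1.
\]
Finally, when $\Om\subset\rn$ and $p<n$, we say that $\rho$ has a \emph{pole} at $x_0$ if $\Om$ contains a punctured ball about $x_0$ in which $\rho^\al$ is $p$-harmonic, and $\rho^\al(x)\to\infty$ as $x\to x_0$.

\bigskip\noindent{\bf Theorem A} {\em Assume \eqref{Sob}. For every $\e\in(0,1)$ there exists $B=B(p,q,\al,\e)\geq1$ such that for every admissible $\rho$, any $D\geq BD_0$, any $k\in\N\cup\{0\}$ and all $u\in\test(\Om)$
\be\label{mainA}
 I_k[u;D]\geq(1-\e)\,\frac{\kappa\,\cB(q/p)}{A}\,S\bigg(\int_\Om|u|^qY_{k+1}^{1+q/p}(\rho/D)\dd\nu\bigg)^{p/q}.
\ee
Suppose further that $\Om\subset\rn$, both measures are the Lebesgue measure, $p<n$, $q=p^\star$, $S=S_{n,p}$, and $\rho$ has a pole. Then for every $k$ and every $D\geq D_0$, inequality \eqref{mainA} is false for $\e<0$. It is also false, with any positive constant, if the weight is multiplied by a function that tends to infinity at the pole.}

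\bigskip

\noindent In particular, the power of $X_{k+1}$ cannot be lowered in the presence of a pole. In the linear case the $\e$ can be removed, so that nothing is lost with respect to \eqref{Sob}.

\bigskip\noindent{\bf Theorem B} {\em Assume \eqref{Sob} with $p=2$. There exists $B=B(q,\al)\geq1$ such that for every admissible $\rho$, any $D\geq BD_0$, any $k\in\N\cup\{0\}$ and all $u\in\test(\Om)$
\[
 I_k[u;D]\geq|\al|^{-1-2/q}\,S\bigg(\int_\Om|u|^qY_{k+1}^{1+q/2}(\rho/D)\dd\nu\bigg)^{2/q}.
\]
In the Euclidean situation of Theorem A, the constant is the best possible for every $\rho$ with a pole.}

\bigskip

\noindent For $\rho=|x|$ this is the constant $(n-2)^{-2(n-1)/n}S_{n,2}$ of \cite{AdFT}. The choice $\rho=1/G$, $\al=-1$ gives \eqref{simplest}; see Remark \ref{rem:unbounded} for unbounded $G$. We do not decide whether $\e=0$ is allowed for $p\neq2$, and we do not look for the least $B$. For particular functions $\rho$ without poles the weight can be improved. On convex domains, for instance, no weight is needed when $\rho$ is the distance to the boundary and $k=0$ \cite{FL}, \cite{BKS}.

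\medskip

The proofs have two steps and treat $p<2$ and $p>2$ together. Let $t:=1-\log(\rho/D)$ and let $m(s)$ be the integral of $|u|^p|\nabla t|^{p-1}$ over the level set $\{t=s\}$. Superharmonicity gives a first order differential equation for $m$. It follows that $I_k$ controls weighted norms of $m$ with the constants of Bliss's inequality. For this step we use the vector field method of \cite{BFT1}, \cite{BFT2}, with a lower order correction in the spirit of \cite{GP}. Reductions along the level sets of $G$ are also used in \cite{DFP} and \cite{DP}.

The level sets may have any shape, so there is no Poincar\'e inequality on them, and a bound for $m$ does not directly bound the $L^q$ norm of $u$. In the second step we apply \eqref{Sob} to the whole family $u\,\psi(t-s)$, $s\in\rr$, and take the $L^q$ norm in $s$. Averaging over translates of a cut-off is a classical device; see \cite{Li}. The point here is that when $\psi$ is the profile of the Sobolev extremal, there is no loss to leading order. For $p=2$ the remaining errors are integrable in $t$, and they are absorbed by the gain in Bliss's inequality that comes from $t$ being large.

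\medskip

The first step alone settles the case $p\geq n$.

\bigskip\noindent{\bf Theorem C} {\em Let $\Om\subset\rn$ carry the Lebesgue measure and let $p\geq n\geq2$. There exist $B\geq1$ and $c,C>0$, depending only on $n,p,\al$, such that the following hold for every admissible $\rho$, any $D\geq BD_0$, any $k\in\N\cup\{0\}$ and all $u\in\test(\Om)$.
\begin{itemize}
\item[$(i)$] If $p>n$, then for all $x,y\in\Om$
\[
 |u(x)-u(y)|\leq C|x-y|^{1-n/p}\,Y_{k+1}^{-1/p}\big(\min\{\rho(x),\rho(y)\}/D\big)\,\big(I_k[u;D]\big)^{1/p}.
\]
\item[$(ii)$] If $p=n$, $|\Om|<\infty$ and $I_k[u;D]\leq1$, then
\[
 \int_\Om\exp\Big(c\,|u|^{n/(n-1)}Y_{k+1}^{1/(n-1)}(\rho/D)\Big)\dx\leq C|\Om|.
\]
\end{itemize}}

\noindent From the proof of $(i)$ we get the Hardy-Morrey inequality of \cite{GP} for the distance from an arbitrary closed set (Corollary \ref{cor:Morrey}). For $\rho=X_1(|x|/\sup_\Om|x|)$, $\al=-1$ and $k=0$, part $(ii)$ is the optimal Leray-Trudinger inequality of \cite{dBPP}, a problem that started in \cite{PsSp}.

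\medskip

If $G$ takes all values in $(0,\infty)$, as it does for the optimal weights of \cite{DFP}, then in general no positive term can be added to \eqref{Hardy}. Our last result says that a correction on a single layer is enough.

\bigskip\noindent{\bf Theorem D} {\em Assume \eqref{Sob}. There exists $c=c(p,q)>0$ such that for every $G>0$ with $\log G\in W^{1,p}_{\rm loc}\cap L^\infty_{\rm loc}$ and $-\Delta_pG\geq0$, and all $u\in\test(\Om)$
\begin{align*}
 &\int_\Om|\nabla u|^p\dx-\Big(\frac{p-1}{p}\Big)^p\int_\Om\frac{|\nabla G|^p}{G^p}|u|^p\dx+\int_{\{1<G<e\}}\frac{|\nabla G|^p}{G^p}|u|^p\dx\\
 &\qquad\geq c\,S\bigg(\int_\Om\frac{|u|^q}{(1+|\log G|)^{1+q/p}}\dd\nu\bigg)^{p/q}.
\end{align*}}

\noindent The level set estimates are established in \S2. Theorems A and B are proved in \S3 and \S4. A local estimate and Theorem C occupy \S5, and \S6 contains the proof of Theorem D and some examples.

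\section{Preparatory results}

We use the following conventions.
\begin{itemize}
\item $t:=1-\log(\rho/D)$ and $T:=1+\log(D/D_0)$. Thus $t\geq T$, and taking $B$ large means taking $T$ large. The letter $t$ also denotes the real variable.
\item From now on $X_i$ and $Y_i$ are regarded as functions of $t$. That is, $X_i=1/\ell_i$, where $\ell_1=t$ and $\ell_{i+1}=1+\log\ell_i$. We also set $Y_0:=1$, $Z_0:=0$ and $Z_k:=Y_1+\dots+Y_k$.
\item $\cW$ is the class of compactly supported functions in $W^{1,p}(\Om)\cap L^\infty(\Om)$. By approximation and Fatou's lemma, \eqref{Sob} holds on $\cW$.
\item Constants $c,C>0$ may change from line to line. Except in \S3.2, they do not depend on $k$, $D$, $\rho$ or $u$.
\end{itemize}

\subsection{Some facts in one variable}

The differentiation rules below are those of \cite[Lemma 2.2]{GP}, written in the variable $t$.

\begin{lemma}\label{lem:calc}
For $k\geq0$ and $t\geq1$ we have $Y_{k+1}\leq1/t$ and
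\be\label{rules}
 \ell_{k+1}'=Y_k,\qquad Y_k'=-Y_kZ_k,\qquad Z_k'=-\frac12\Big(Z_k^2+\sum_{i=1}^kY_i^2\Big).
\ee
Moreover, $tZ_k\leq5/4$ for all $k$ and all $t\geq e^{15}$.
\end{lemma}

\noindent\textbf{Proof.} The bound on $Y_{k+1}$ holds because $\ell_i\geq1$. The first rule follows by induction. It gives $(\log\ell_i)'=Y_i$ and hence the second. The third follows from the second and the identity $2\sum_{i\leq k}Y_iZ_i=Z_k^2+\sum_{i\leq k}Y_i^2$.

Let $t\geq2$ and $\delta_i:=\ell_i-1$. Since $\log(1+\delta)\geq2\delta/(2+\delta)$, we have $1/\delta_{i+1}\leq1/\delta_i+1/2$, and so $\ell_i\geq(i+3)/(i+1)$. Therefore $tY_i\leq12/((i+2)(i+3))$, and summation gives $tZ_k\leq4$. For $t\geq e^{15}$ and $k\geq1$ we conclude that $tZ_k(t)=1+Z_{k-1}(\ell_2(t))\leq1+4/16$. \qed

\medskip

Whenever $T$ is taken large, we assume in particular that $T\geq e^{15}$. We shall use Bliss's inequality \cite{Bl}: if $y$ is locally absolutely continuous on $[0,\infty)$ and $y(0)=0$, then
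\be\label{Bliss}
 \cB(r)\bigg(\int_0^\infty|y|^{2r}\tau^{-1-r}\dd\tau\bigg)^{1/r}\leq\int_0^\infty y'^2\dd\tau.
\ee
Here $\cB(1)=1/4$, and for $r>1$ and $r':=r/(r-1)$,
\[
 \cB(r)=\frac r4\bigg(\frac{2\sqrt\pi\,\Gamma(r')}{(r-1)\Gamma(r'+1/2)}\bigg)^{1/r'}.
\]
By scaling, $A$ is proportional to $|H|^{p-1+p/q}$. If $p=2$, the substitution $y=\tau^{1/2}\psi(\log\tau)$ gives
\be\label{Ap2}
 A=|\al|^{1+2/q}\,\cB(q/2).
\ee
In this case Bliss's extremal corresponds to a multiple $\psi$ of $\cosh^{-2/(q-2)}\big((q-2)Ht/2\big)$, which satisfies
\be\label{profile}
 -\psi''+H^2\psi=A\psi^{q-1},\qquad\|\psi\|_q=1,\qquad|\psi'|<|H|\psi.
\ee

\begin{lemma}\label{lem:Gronwall}
Let $M\geq0$ be bounded and measurable, let $h\geq0$ be locally integrable and let $K\geq0$. If $M(t)\leq K+2\int_T^th\sqrt M$ for a.e.\ $t>T$, then $\sqrt{M(t)}\leq\sqrt K+\int_T^th$ for a.e.\ $t>T$.
\end{lemma}

\noindent\textbf{Proof.} For $\delta>0$ the function $U:=\delta+K+2\int_T^th\sqrt M$ satisfies $M\leq U$ and $(\sqrt U)'\leq h$. Integrate and let $\delta\to0$. \qed

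\subsection{The ground state transform on level sets}

The boundedness of $\rho$ is not used before Theorem \ref{thm:key}. Put $G:=\rho^\al$, so that $\nabla G=-\al G\nabla t$. For $f\in\cW$ let
\[
 \Lambda(f):=|\al|^{1-p}\int_\Om|\nabla G|^{p-2}\nabla G\cdot\nabla(G^{1-p}f)\dx
 =-\sgn(\al)\int_\Om|\nabla t|^{p-2}\nabla t\cdot(\nabla f+pHf\nabla t)\dx.
\]
Since $G$ is a supersolution, $\Lambda(f)\geq0$ whenever $f\geq0$.

Recall that $\nabla t=0$ a.e.\ on the preimage under $t$ of any null subset of $\rr$; see \cite[Theorem 6.19]{LL}. Hence, if $F\in L^1(\Om)$ vanishes a.e.\ on $\{\nabla t=0\}$, there is a unique $F_\sharp\in L^1(\rr)$ such that
\[
 \int_\rr\phi\,F_\sharp\dt=\int_\Om\phi(t)F\dx\qquad\mbox{for all bounded Borel functions }\phi.
\]
The map $F\mapsto F_\sharp$ is linear and preserves order.

Fix $u\in\cW$ with $u\geq0$. Fix also a $C^1$ function $b$ of $t$ with $\al b<0$, which plays the role of the logarithmic derivative of a ground state. With $\beta:=|b|^{p-2}b$ we define on $\Om$
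\[
 w:=\nabla u-bu\nabla t,\qquad R:=|\nabla u|^p-|bu\nabla t|^p-p\beta u^{p-1}|\nabla t|^{p-2}\nabla t\cdot w\geq0,
\]
and on $\rr$
\[
 m:=\big(u^p|\nabla t|^p\big)_\sharp,\qquad j:=\big(u^{p-1}|\nabla t|^{p-2}\nabla t\cdot w\big)_\sharp,\qquad \cR:=\big(R\,\mathbf{1}_{\{\nabla t\neq0\}}\big)_\sharp.
\]
The map $\phi\mapsto\Lambda(\phi(t)u^p)$ is a nonnegative distribution with compact support. It is therefore a finite measure on $\rr$, which we call $\lambda$. When $t\geq T$ in $\Om$, all of $m,j,\cR,\lambda$ are supported in $[T,\infty)$.

\begin{lemma}\label{lem:identity}
With $V_b:=-\beta'-pH\beta-(p-1)|b|^p$ we have
\be\label{gsr}
 \int_\Om|\nabla u|^p\dx=\int_\Om R\dx+\int_\rr|\beta|\dd\lambda+\int_\rr V_b\,m\dt.
\ee
Moreover, in the sense of distributions on $\rr$,
\be\label{ode}
 m'=p(H+b)m+pj+\sgn(\al)\lambda.
\ee
In particular, $m$ has bounded variation.
\end{lemma}

\noindent\textbf{Proof.} Inserting $\nabla u=w+bu\nabla t$ in the definition of $\Lambda(\phi(t)u^p)$, we get for every $C^1$ function $\phi$
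\[
 -\sgn(\al)\int\phi\dd\lambda=\int\phi'm\dt+p\int\phi\big(j+(H+b)m\big)\dt.
\]
This is \eqref{ode}. The choice $\phi=\beta$ gives
\[
 p\int\beta j\dt=\int|\beta|\dd\lambda-\int\big(\beta'+pH\beta+p|b|^p\big)m\dt.
\]
On the other hand, $\int_\Om|\nabla u|^p\dx=\int_\Om R\dx+\int|b|^pm\dt+p\int\beta j\dt$ by the definition of $R$. The two formulas yield \eqref{gsr}. \qed

\begin{lemma}\label{lem:pointwise}
For every $\e\in(0,1]$ there exist $\delta\in(0,|H|/4)$ and $C>0$, depending only on $p,\al,\e$, such that if $|b+H|\leq\delta$ then
\be\label{jbound}
 p|j|\leq2\sqrt{(1+\e)\,m\cR/\kappa}+C\cR\qquad\mbox{a.e.\ in }\rr,
\ee
and for every number $Y\in(0,1]$
\be\label{wbound}
 Y|w|^p\leq C\big(R+Y^2u^p|\nabla t|^p\big)\qquad\mbox{a.e.\ in }\Om.
\ee
If $p=2$, then $R=|w|^2$ and $|j|\leq\sqrt{m\cR}$ for every $b$.
\end{lemma}

\noindent\textbf{Proof.} Put $g:=u|\nabla t|$. Where $g>0$, let $\xi:=w\cdot\nabla t/(g|\nabla t|)$. Then $j=(g^p\xi)_\sharp$, and $|\nabla u|\geq g|b+\xi|$. Consequently
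\[
 R\geq g^p\,\Phi(\xi),\qquad\Phi(\xi):=|b+\xi|^p-|b|^p-p\beta\xi.
\]
Note that $\frac12p(p-1)|H|^{p-2}=p^2\kappa/4$. By Taylor's formula we may choose $\delta$ so that $(1+\e)\Phi(\xi)\geq p^2\kappa\xi^2/4$ for $|\xi|\leq\delta$. By convexity, $\Phi(\xi)\geq c|\xi|$ for $|\xi|\geq\delta$. Hence for all $\xi\in\rr$ and all $\mu>0$
\[
 p|\xi|\leq\mu+\Big(\frac{1+\e}{\kappa\mu}+C\Big)\Phi(\xi).
\]
We multiply by $g^p$, apply $F\mapsto F_\sharp$ and take the infimum over rational $\mu$. This gives \eqref{jbound}. For $p=2$ we argue in the same way with $2|\xi|\leq\mu+\xi^2/\mu$.

For \eqref{wbound} we use the standard inequality
\[
 |a+w|^p-|a|^p-p|a|^{p-2}a\cdot w\geq c(p)|w|^2(|a|+|w|)^{p-2},
\]
valid for all vectors $a,w$ and all $p>1$; see \cite{PTT}. It shows that $R\geq c|w|^2(g+|w|)^{p-2}$, which is enough for $p\geq2$. Let $p<2$. If $|w|\leq Yg$, then $Y|w|^p\leq Y^2g^p$. Otherwise $g+|w|\leq2|w|/Y$, and $R\geq cY^{2-p}|w|^p\geq cY|w|^p$. \qed

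\medskip

The next theorem is the first of the two steps described in the introduction.

\begin{theorem}\label{thm:key}
For every $\e\in(0,1]$ there exist $T_0$ and $C$, depending only on $p,\al,\e$, with the following property. If $T\geq T_0$ and $k\in\N\cup\{0\}$, there is a function $b$ with $\al b<0$ and $|b+H|\leq C/t$ such that, for all nonnegative $u\in\cW$, we have $I:=I_k[u;D]\geq0$ and
\begin{align}
 \label{keyr}&\big\|Y_{k+1}^{1+1/r}m\big\|_{L^r(T,\infty)}\leq\bigg(\frac{(1+\e)^2}{\sqrt{\kappa\cB(r)}}+\frac{C}{\sqrt T}\bigg)^2I\qquad\mbox{for all }r\in[1,\infty),\\
 \label{keysup}&Y_{k+1}\,m\leq CI\qquad\mbox{a.e.\ in }(T,\infty),\\
 \label{keyw}&\int_\Om Y_{k+1}(t)|w|^p\dx\leq CI.
\end{align}
\end{theorem}

\noindent\textbf{Proof.} Set
\[
 z:=\frac12Z_k+t^{-3/2},\qquad\sigma:=-\frac{2(p-1)}{pH}\,z,\qquad b:=-H(1+\sigma)^{1/(p-1)}.
\]
By Lemma \ref{lem:calc}, $\sigma=O(1/t)$ uniformly in $k$. So for large $T_0$ the function $b$ is well defined and Lemma \ref{lem:pointwise} applies. We have $\beta=-|H|^{p-2}H(1+\sigma)$, and Taylor's formula gives
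\[
 V_b=-\kappa z'+|H|^p\big(p(1+\sigma)-(p-1)(1+\sigma)^{p/(p-1)}\big)=|H|^p-\kappa(z'+z^2)+O(t^{-3}).
\]
By \eqref{rules} and the bound $tZ_k\leq5/4$,
\[
 -(z'+z^2)=\frac14\sum_{i=1}^kY_i^2+\frac32t^{-5/2}-Z_kt^{-3/2}-t^{-3}\geq\frac14\sum_{i=1}^kY_i^2+\frac14t^{-5/2}-t^{-3}.
\]
Thus $V_b\geq|H|^p+\frac\kappa4\sum_{i\leq k}Y_i^2$ for large $T_0$. Since $|\nabla t|=|\nabla\rho|/\rho$, identity \eqref{gsr} implies
\be\label{Ilower}
 I\geq\int_\Om R\dx+c\,\lambda(\rr).
\ee

Next we integrate \eqref{ode}. We have $p(H+b)=2z+O(t^{-2})=Z_k+O(t^{-3/2})$. Let $E$ be the solution of $E'=-p(H+b)E$ with $E(T)=Y_k(T)$. Since $Y_k'=-Z_kY_k$, for large $T_0$ we have
\[
 (1+\e)^{-1}\leq E/Y_k\leq1+\e\qquad\mbox{on }[T,\infty).
\]
The function $M:=Em$ vanishes for $t<T$ and satisfies $M'=E\,(pj+\sgn(\al)\lambda)$. From \eqref{jbound}, \eqref{Ilower} and the monotonicity of $Y_k$ we obtain
\[
 M(t)\leq K+2\int_T^th\sqrt M,\qquad K:=CY_k(T)I,\qquad h:=\sqrt{(1+\e)E\cR/\kappa}.
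\]
Lemma \ref{lem:Gronwall} now gives
\be\label{Mbound}
 \sqrt{Y_km}\leq\sqrt{1+\e}\,\big(\sqrt K+y\big),\qquad y(t):=\int_T^th.
\ee

We pass to the variable $\tau:=\ell_{k+1}(t)$, for which $\mathrm{d}\tau=Y_k\dt$ and $Y_{k+1}=Y_k/\tau$. Put $\tau_0:=\ell_{k+1}(T)$ and extend $y$ by zero to $0\leq\tau\leq\tau_0$. Then
\be\label{ybound}
 \int_0^\infty\Big(\frac{\mathrm{d}y}{\mathrm{d}\tau}\Big)^2\dd\tau=\int_T^\infty\frac{h^2}{Y_k}\dt\leq\frac{(1+\e)^2}{\kappa}I,\qquad\frac K{\tau_0}=CY_{k+1}(T)I\leq\frac{CI}{T},
\ee
and
\be\label{change}
 \big\|Y_{k+1}^{1+1/r}m\big\|_{L^r(T,\infty)}^r=\int_{\tau_0}^\infty(Y_km)^r\tau^{-1-r}\dd\tau.
\ee
Take the norm of \eqref{Mbound} in $L^{2r}\big((\tau_0,\infty),\tau^{-1-r}\mathrm{d}\tau\big)$. The constant $\sqrt K$ has norm at most $\sqrt{K/\tau_0}$, and the norm of $y$ is bounded by \eqref{Bliss} and \eqref{ybound}. This proves \eqref{keyr}. By the Cauchy-Schwarz inequality and \eqref{ybound}, $K+y^2\leq C\tau I$, which gives \eqref{keysup}. Finally, \eqref{keyw} follows from \eqref{wbound} with $Y=Y_{k+1}(t)$, from \eqref{Ilower}, and from \eqref{keyr} with $r=1$. \qed

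\section{Proof of Theorem A}

In this section and the next, $r:=q/p$ and $\theta:=1/p+1/q$. Thus $p\theta=1+1/r$ and $q\theta=1+r$. Replacing $u$ by $|u|$, we may assume that $u\in\cW$ is nonnegative.

\subsection{The inequality}

The second step is the following lemma. It does not use superharmonicity.

\begin{lemma}\label{lem:average}
Assume \eqref{Sob}. Let $Y>0$ be a $C^1$ function of $t$, and suppose that $|b+H|+\theta|Y'/Y|\leq\eta$ on the range of $t$, for a constant $\eta$. Then for every $\psi\in\test(\rr)$ with $\|\psi\|_q=1$
\[
 S^{1/p}\big\|uY^\theta\big\|_{L^q(\nu)}\leq\bigg(\int_\Om Y^{1+1/r}|w|^p\dx\bigg)^{1/p}+\big(\|\psi'-H\psi\|_p+\eta\|\psi\|_p\big)\big\|Y^{1+1/r}m\big\|_{r}^{1/p}.
\]
\end{lemma}

\noindent\textbf{Proof.} For $s\in\rr$ let $f_s:=u\,Y^\theta(t)\,\psi(t-s)\in\cW$. Then
\[
 \nabla f_s=Y^\theta\psi(t-s)\,w+Y^\theta\Big(\psi'(t-s)+\big(b+\theta Y'/Y\big)\psi(t-s)\Big)u\nabla t.
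\]
Put $\Psi:=|\psi'-H\psi|+\eta|\psi|$. By \eqref{Sob} and the triangle inequality in $L^p$,
\[
 S^{1/p}\|f_s\|_{L^q(\nu)}\leq F_1(s)^{1/p}+F_2(s)^{1/p},
\]
where
\[
 F_1(s):=\int_\Om|\psi(t-s)|^pY^{p\theta}|w|^p\dx,\qquad F_2(s):=\int_\rr\Psi(t-s)^pY^{p\theta}m\dt.
\]
We take the $L^q(\rr)$ norm in $s$. By Fubini's theorem the left hand side becomes $S^{1/p}\|uY^\theta\|_{L^q(\nu)}$. Since $|\psi|^p$ has norm one in $L^r(\rr)$, Minkowski's integral inequality gives $\|F_1\|_r\leq\int_\Om Y^{p\theta}|w|^p\dx$. Young's convolution inequality gives $\|F_2\|_r\leq\|\Psi\|_p^p\,\|Y^{p\theta}m\|_r$. \qed

\medskip

\noindent\textbf{Proof of \eqref{mainA}.} Fix $\e\in(0,1)$ and $\psi\in\test(\rr)$ with $\|\psi\|_q=1$ and $\|\psi'-H\psi\|_p^p\leq(1+\e)A$. We apply Lemma \ref{lem:average} with $Y=Y_{k+1}$ and with the function $b$ of Theorem \ref{thm:key}. By Lemma \ref{lem:calc} we may take $\eta=C/T$, and $Y^{1/r}\leq T^{-1/r}$. Using \eqref{keyr} and \eqref{keyw} we get $S^{1/p}\|uY_{k+1}^\theta\|_{L^q(\nu)}\leq\Gamma_T\,I^{1/p}$, with
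\[
 \Gamma_T:=\big(CT^{-1/r}\big)^{1/p}+\Big(\big((1+\e)A\big)^{1/p}+\frac CT\|\psi\|_p\Big)\bigg(\frac{(1+\e)^2}{\sqrt{\kappa\cB(r)}}+\frac C{\sqrt T}\bigg)^{2/p}.
\]
This number depends only on $p,q,\al,\e$ and $T$, and $\Gamma_T^p\to(1+\e)^5A/(\kappa\cB(r))$ as $T\to\infty$. Since $\e$ is arbitrary, \eqref{mainA} follows. \qed

\subsection{Optimality}

We are now in the Euclidean situation, with a pole at the origin. Since $\rho$ is bounded, $\al<0$. Let $\omega_n$ be the volume of the unit ball and put $a:=(n-p)/(p|H|)$. The constant $S_{n,p}$ is the infimum of the Sobolev quotient over radial functions \cite{T}. Writing these as $|x|^{1-n/p}\psi(\log|x|)$, and recalling that $A$ is proportional to $|H|^{p-p/n}$, we find
\be\label{SoverA}
 S_{n,p}/A=(n\omega_n)^{p/n}a^{p-p/n}.
\ee

By the theorems of Serrin \cite{Se} and of Kichenassamy and V\'eron \cite{KV} on isolated singularities, there is $\gamma>0$ such that in a small ball $U$ about the origin
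\[
 G=\gamma|x|^{(p-n)/(p-1)}+O(1),\qquad-\Delta_pG=n\omega_n\Big(\gamma\,\frac{n-p}{p-1}\Big)^{p-1}\delta_0.
\]
The first relation gives, as $x\to0$,
\be\label{asym}
 t=a\log(1/|x|)+\mbox{const}+o(1),\qquad G^{(p-1)r}=(1+o(1))\gamma^{(p-1)r}|x|^{-n}.
\ee
Testing the second with functions of $G$, we get for every continuous $\phi$ with compact support sufficiently far to the right
\be\label{flux}
 \int_U\phi(t)\,G^{p-1}|\nabla t|^p\dx=n\omega_n(\gamma a)^{p-1}\int_\rr\phi\dt.
\ee

Fix $k$, an integer $N\geq(p+3)/2$ and a nonzero function $\zeta\in\test(0,\infty)$ with $\zeta\geq0$. Put $\chi:=\zeta^N$. For large $L$ we define, with $\tau=\ell_{k+1}(t)$,
\[
 y:=Y_k^{-1/2}\chi(\tau/L),\qquad v:=y^{2/p},\qquad u_L:=G^{(p-1)/p}v(t)\quad\mbox{in }U.
\]
The function $u_L$ is $C^1$ with compact support in $U\setminus\{0\}$, so it is a legitimate test function. Its support shrinks to the origin as $L\to\infty$. By \eqref{flux},
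\[
 I_k[u_L;D]=n\omega_n(\gamma a)^{p-1}\int\Big(|v'-Hv|^p-|H|^pv^p-\frac\kappa4\sum_{i=1}^kY_i^2\,v^p\Big)\dt.
\]
Where $v>0$ we put $\xi:=v'/v=2y'/(py)$ and use
\[
 |\xi-H|^p\leq|H|^p-p|H|^{p-2}H\xi+\frac{p^2\kappa}4\xi^2+C\big(|\xi|^3+|\xi|^{p+3}\big).
\]
The linear term contributes nothing, because $\int v^p\xi\dt=0$. On the support of $v$ the variable $\tau$ is comparable to $L$, so $|\xi|\leq C/(t\,\zeta(\tau/L))$. Hence $v^p(|\xi|^3+|\xi|^{p+3})\leq CY_k^{-1}t^{-3}$. For $k=0$ the integral of this over the support is $O(L^{-2})$. For $k\geq1$ it is exponentially small in $L$, since $Y_k^{-1}\leq Ct^{3/2}$ and $1+\log t\geq\tau\geq cL$.

By \eqref{rules}, the function $Y_k^{-1/2}$ solves $f''+\frac14\sum_{i\leq k}Y_i^2f=0$. Therefore
\[
 \int\Big(y'^2-\frac14\sum_{i=1}^kY_i^2y^2\Big)\dt=\int Y_k^{-1}\Big(\frac{\mathrm{d}}{\mathrm{d}t}\chi(\tau/L)\Big)^2\dt=\frac1L\int_0^\infty\chi'^2\dd s,
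\]
and we arrive at
\be\label{upper}
 I_k[u_L;D]\leq(1+o(1))\,n\omega_n(\gamma a)^{p-1}\frac\kappa L\int_0^\infty\chi'^2\dd s.
\ee

For the other side, $u_L^qY_{k+1}^{1+r}=G^{(p-1)r}\phi_L(t)$ with $\phi_L:=Y_k\tau^{-1-r}\chi(\tau/L)^{2r}$. We have
\[
 \int\phi_L\dt=L^{-r}\int_0^\infty\chi^{2r}s^{-1-r}\dd s,\qquad\int|\phi_L'|\dt=O(L^{-1-r}).
\]
Because of the second relation, the term $o(1)$ in the formula \eqref{asym} for $t$ changes $\int_U\phi_L(t)|x|^{-n}\dx$ only by $O(L^{-1-r})$. Thus
\be\label{lower}
 \int_\Om u_L^qY_{k+1}^{1+r}\dx=(1+o(1))\,\gamma^{(p-1)r}\frac{n\omega_n}{a}L^{-r}\int_0^\infty\chi^{2r}s^{-1-r}\dd s.
\ee
From \eqref{upper}, \eqref{lower} and \eqref{SoverA},
\[
 \limsup_{L\to\infty}\frac{I_k[u_L;D]}{\big(\int_\Om u_L^qY_{k+1}^{1+r}\dx\big)^{1/r}}\leq\frac{\kappa S_{n,p}}{A}\cdot\frac{\int_0^\infty\chi'^2\dd s}{\big(\int_0^\infty\chi^{2r}s^{-1-r}\dd s\big)^{1/r}}.
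\]
The last quotient can be made arbitrarily close to $\cB(r)$. Indeed, let $\chi_0\geq0$ belong to $\test(0,\infty)$, and let $\zeta_0$ be a cut-off equal to one on its support. Then $\zeta:=(\chi_0+\delta)^{1/N}\zeta_0$ gives $\chi=\chi_0+\delta\zeta_0^N$, with $\delta>0$ as small as we wish.

This shows that \eqref{mainA} is false for $\e<0$. The supports of $u_L$ shrink to the pole, so the same functions rule out any weight that is larger by a factor tending to infinity there. \qed

\section{Proof of Theorem B}

Here $p=2$, $\kappa=1$, $H=\al/2$ and $2\theta=1+2/q$. We write $Y:=Y_{k+1}$, $\cB:=\cB(q/2)$, $\tau:=\ell_{k+1}(t)$, $\tau_0:=\ell_{k+1}(T)\geq1$ and $L:=\lambda(\rr)$. By \eqref{Ap2}, the optimality statement is contained in Theorem A.

We choose $b:=-H+Z_k/2$. For large $T$ we have $\al b<0$ and $|b|\geq|H|/2$. By \eqref{rules}, $V_b=H^2+\frac14\sum_{i\leq k}Y_i^2$ exactly. So \eqref{gsr} gives
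\be\label{B1}
 I_k[u;D]\geq\int_\Om|w|^2\dx+\frac{|H|}2L.
\ee
Equation \eqref{ode} becomes $(Y_km)'=Y_k(2j+\sgn(\al)\lambda)$. Since $|j|\leq\sqrt{m\cR}$, Lemma \ref{lem:Gronwall} yields
\be\label{B2}
 \sqrt{Y_km}\leq y:=\sqrt{Y_k(T)L}+\int_T^t\sqrt{Y_k\cR}.
\ee

\medskip

\noindent\emph{Averaging.} Let $\psi$ be the function in \eqref{profile} and $f_s:=uY^\theta\psi(t-s)$. We apply \eqref{gsr} to $f_s$ in place of $u$, and with
\[
 b_s:=-H+\frac{\psi'(t-s)}{\psi(t-s)}
\]
in place of $b$. By \eqref{profile} we have $\al b_s<0$, $|b_s|\leq|\al|$ and $V_{b_s}=A\psi^{q-2}(t-s)$. Moreover,
\[
 \nabla f_s-b_sf_s\nabla t=\psi(t-s)Y^\theta\tilde w,\qquad\tilde w:=w+\big(\tfrac12Z_k-\theta Z_{k+1}\big)u\nabla t.
\]
Together with \eqref{Sob} this gives
\[
 S\|f_s\|_{L^q(\nu)}^2\leq\int_\Om\psi^2(t-s)Y^{2\theta}|\tilde w|^2\dx+|\al|\int\psi^2(t-s)Y^{2\theta}\dd\lambda+A\int\psi^q(t-s)Y^{2\theta}m\dt.
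\]
We take the $L^{q/2}$ norm in $s$ and argue as in Lemma \ref{lem:average}, using $\|\psi^2\|_{q/2}=\|\psi^q\|_1=1$ and $Y^{2\theta}\leq1/T$. The result is
\be\label{B3}
 S\big\|uY^\theta\big\|_{L^q(\nu)}^2\leq\int_\Om Y^{2\theta}|\tilde w|^2\dx+\frac{|\al|L}{T}+A\big\|Y^{2\theta}m\big\|_{q/2}.
\ee

\medskip

\noindent\emph{The error terms.} By Lemma \ref{lem:calc},
\[
 \int_\Om Y^{2\theta}|\tilde w|^2\dx\leq2\int_\Om t^{-1-2/q}|w|^2\dx+C\int_T^\infty t^{-2}Y^{2\theta}m\dt.
\]
The Cauchy-Schwarz inequality gives $y^2\leq2Y_k(T)L+2\tau\int_T^t\cR$. Since $Y_k(T)/\tau_0\leq1/T$, it follows from \eqref{B2} that
\[
 Y^{2\theta}m=Y^{2/q}\,\frac{Y_km}{\tau}\leq2t^{-2/q}\Big(\frac LT+\int_T^t\cR\Big).
\]
We insert this above and apply Fubini's theorem. Thus there is $C_1=C_1(q,\al)$ such that, with $\epsilon(t):=C_1t^{-1-2/q}$,
\be\label{B4}
 \int_\Om Y^{2\theta}|\tilde w|^2\dx+\frac{|\al|L}T\leq\frac A\cB\bigg(\int_\Om\epsilon(t)|w|^2\dx+\frac{C_1L}{T}\bigg).
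\ee

\medskip

\noindent\emph{The main term.} Take $T$ so large that $\epsilon\leq1/2$ on $[T,\infty)$ and $\int_T^\infty\epsilon\dt\leq1/4$. Define a new variable by
\[
 \tilde\tau(t):=\frac{\tau_0}2+\int_T^t\frac{Y_k}{1-\epsilon}.
\]
Then $\mathrm{d}\tilde\tau\geq\mathrm{d}\tau$. Also $\tilde\tau\leq\tau$, because $\tilde\tau-\tau\leq-\tau_0/2+2\int_T^\infty\epsilon\dt\leq0$. We regard $y$ as a function of $\tilde\tau$ and extend it linearly to $[0,\tau_0/2]$, with $y(0)=0$. By \eqref{change}, \eqref{B2} and \eqref{Bliss},
\begin{align}\nonumber
 \cB\big\|Y^{2\theta}m\big\|_{q/2}
 &\leq\cB\bigg(\int_0^\infty y^q\,\tilde\tau^{-1-q/2}\dd\tilde\tau\bigg)^{2/q}\leq\int_0^\infty\Big(\frac{\mathrm{d}y}{\mathrm{d}\tilde\tau}\Big)^2\dd\tilde\tau\\ \label{B5}
 &=\frac{2Y_k(T)L}{\tau_0}+\int_T^\infty(1-\epsilon)\cR\dt\leq\frac{2L}T+\int_\Om(1-\epsilon(t))|w|^2\dx.
\end{align}

When \eqref{B4} and \eqref{B5} are inserted in \eqref{B3}, the terms containing $\epsilon$ cancel. We obtain
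\[
 S\big\|uY^\theta\big\|_{L^q(\nu)}^2\leq\frac A\cB\bigg(\int_\Om|w|^2\dx+\frac{C_1+2}{T}L\bigg).
\]
If $T\geq2(C_1+2)/|H|$, then by \eqref{B1} and \eqref{Ap2} the right hand side is at most $|\al|^{1+2/q}I_k[u;D]$. \qed

\begin{remark}\label{rem:unbounded}
Theorems A and B also hold when $\al<0$ and $G=\rho^\al$ is an unbounded $p$-superharmonic function in the sense of \cite{HKM}, with $\inf G>0$. The truncations $\min\{G,i\}$ are bounded weak supersolutions, and for large $i$ they have the same infimum as $G$. We apply the theorems to them and let $i\to\infty$. The Hardy terms converge monotonically and the Sobolev term converges by dominated convergence. In particular, $u$ need not vanish near the poles.
\end{remark}

\section{A local estimate and the proof of Theorem C}

The following estimate holds for every $p>1$ and does not require \eqref{Sob}.

\begin{lemma}\label{lem:local}
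There exist $T_0$ and $C$, depending only on $p$ and $\al$, with the following property. Let $s\geq T\geq T_0$, and let $\chi$ be a Lipschitz function that vanishes outside $(-2,2)$ and satisfies $|\chi|,|\chi'|\leq1$. Then for all $u\in\test(\Om)$ and any $k\in\N\cup\{0\}$
\[
 \int_\Om\big|\nabla\big(u\,\chi(t-s)\big)\big|^p\dx\leq C\,Y_{k+1}^{-1}(s)\,I_k[u;D].
\]
\end{lemma}

\noindent\textbf{Proof.} Neither side changes when $u$ is replaced by $|u|$. With the function $b$ of Theorem \ref{thm:key} for $\e=1$, the left hand side is at most
\[
 C\int_{\{|t-s|<2\}}|w|^p\dx+C\int_{s-2}^{s+2}m\dt.
\]
By Lemma \ref{lem:calc}, $Y_{k+1}(t)$ is comparable to $Y_{k+1}(s)$ for $|t-s|\leq2$, uniformly in $k$. It remains to use \eqref{keyw} and \eqref{keysup}. \qed

\medskip

\noindent\textbf{Proof of Theorem C.} Let $\chi_0(s):=(1-|s|)_+$ and $\chi_1(s):=\min\{1,(2-|s|)_+\}$, and write $I:=I_k[u;D]$.

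$(i)$ Since $p>n$, the function $t$ is continuous. For $i=0,1$ we extend $f:=u\,\chi_i(t-s)$ by zero outside $\Om$. Morrey's inequality in $\rn$ and Lemma \ref{lem:local} give
\be\label{Morrey}
 |f(x)-f(y)|\leq C|x-y|^{1-n/p}\,Y_{k+1}^{-1/p}(s)\,I^{1/p}\qquad\mbox{for all }x,y\in\rn.
\ee
Let $x,y\in\Om$. If $|t(x)-t(y)|\leq1$, we take $i=1$ and $s=t(x)$, and the left hand side of \eqref{Morrey} is $|u(x)-u(y)|$. Otherwise we take $i=0$. Then the left hand side is $|u(x)|$ for $s=t(x)$, and it is $|u(y)|$ for $s=t(y)$. In both cases the claim follows, because $Y_{k+1}$ is decreasing in $t$.

$(ii)$ For $s\in T+(\N\cup\{0\})$ let $f_s:=u\,\chi_1(t-s)$. By Lemma \ref{lem:local}, $Y_{k+1}(s)\|\nabla f_s\|_n^n\leq C$. Moser's inequality \cite{Mo}, applied to the symmetric decreasing rearrangement of $f_s$, gives
\[
 \int_{\{f_s\neq0\}}\exp\Big(c\,|f_s|^{n/(n-1)}Y_{k+1}^{1/(n-1)}(s)\Big)\dx\leq C\,|\{f_s\neq0\}|\leq C\,|\{|t-s|<2\}|.
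\]
On the layer $\{s\leq t<s+1\}$ we have $f_s=u$ and $Y_{k+1}(t)\leq Y_{k+1}(s)$. Each point of $\Om$ lies in at most four of the sets $\{|t-s|<2\}$. We sum over $s$ and add the measure of $\{u=0\}$. \qed

\medskip

Let $p>n$, let $F\subset\rn\setminus\Om$ be any nonempty closed set and let $d:=\operatorname{dist}(\cdot,F)$. With $\al=(p-n)/(p-1)$, the function $d^\al$ is continuous and is an infimum of $p$-harmonic functions in $\Om$. It is therefore $p$-superharmonic, and $\rho=d$ is admissible as soon as it is bounded on $\Om$. In the next statement $Y_{k+1}$ has its original argument in $(0,1]$. The case $F=\{0\}$ is the inequality of \cite[Theorem B]{GP}.

\begin{corollary}\label{cor:Morrey}
Let $p>n$ and $\rho=d$. There exist $B$ and $C$, depending only on $n$ and $p$, such that for any $D\geq B\sup_\Om d$, any $k\in\N\cup\{0\}$, all $u\in\test(\Om)$ and all $x,y\in\Om$ with $0<|x-y|\leq D/B$
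\[
 |u(x)-u(y)|\leq C|x-y|^{1-n/p}\,Y_{k+1}^{-1/p}(|x-y|/D)\,\big(I_k[u;D]\big)^{1/p}.
\]
\end{corollary}

\noindent\textbf{Proof.} Put $\omega(\delta):=\delta^{1-n/p}Y_{k+1}^{-1/p}(\delta/D)$. For large $B$, Lemma \ref{lem:calc} gives $0<\delta\omega'/\omega<1$ on $(0,2D/B]$. If $|x-y|\leq\min\{d(x),d(y)\}$, the claim follows from Theorem C $(i)$. Otherwise $d(x),d(y)\leq2|x-y|$. We apply \eqref{Morrey} with $s=t(x)$ to $x$ and to a nearest point of $F$. This gives
\[
 |u(x)|\leq C\omega(d(x))I^{1/p}\leq2C\omega(|x-y|)I^{1/p},
\]
and $u(y)$ is estimated in the same way. \qed

\section{Proof of Theorem D and examples}

\noindent\textbf{Proof of Theorem D.} We use \S2.2 with $\al=1$, $t=-\log G$ and $b\equiv-H$, and we assume $u\geq0$. Then $V_b=H^p$. By \eqref{gsr}, the left hand side of the inequality to be proved equals
\[
 J:=\int_\Om R\dx+H^{p-1}\lambda(\rr)+\int_{-1}^0m\dt.
\]
Since $m$ has bounded variation, it has a point of continuity $t_0\in(-1,0)$ with $m(t_0)\leq J$. We integrate $m'=pj+\lambda$ from $t_0$ in either direction and use \eqref{jbound} with $\e=1$. Lemma \ref{lem:Gronwall} and its mirror image give
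\[
 \sqrt{m(t)}\leq C\sqrt J+\Big|\int_{t_0}^th\Big|,\qquad\mbox{where }h:=\sqrt{2\cR/\kappa}\ \mbox{ and }\int_\rr h^2\dt\leq CJ.
\]
Let $Y(t):=(1+t^2)^{-1/2}$, which is comparable to $(1+|t-t_0|)^{-1}$. Applying \eqref{Bliss} on each side of $t_0$, we get $\|Y^{1+1/r}m\|_r\leq CJ$ for $r=1$ and for $r=q/p$. The case $r=1$ and \eqref{wbound} give $\int_\Om Y|w|^p\dx\leq CJ$. Since $Y\leq1$ and $|Y'|\leq Y$, Lemma \ref{lem:average} with any fixed $\psi$ completes the proof. \qed

\medskip

We close with some situations to which the theorems apply.

\begin{itemize}
\item[$(a)$] \emph{Green functions and several poles.} Let $p<n$, and let $g$ be a positive $p$-Green function of any domain of $\rn$ that has one. Then $\rho=1/(1+g)$, with $\al=-1$, is admissible off the singular point and has a pole there. For $p=2$ the same is true of $g=\sum_ia_i|x-x_i|^{2-n}$ with finitely many $a_i>0$. So the best constant in \eqref{simplest} is $S_{n,2}$, whatever the number, the position and the strength of the poles.

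\item[$(b)$] \emph{Distance functions.} Let $d$ be the distance from a closed set of codimension $N\neq p$, and suppose that $d$ is bounded on $\Om$. The geometric hypothesis of \cite{BFT1} and \cite{BFT2} says that $d^{(p-N)/(p-1)}$ is $p$-superharmonic. Under this hypothesis alone, with no smoothness of the set, Theorem A adds a critical Sobolev term after any number of terms of the series of \cite{BFT2}, for all $1<p<n$.

\item[$(c)$] \emph{Minimal submanifolds.} On a minimal submanifold of Euclidean space, of dimension $n\geq3$ and any codimension, $|x|^{2-n}$ is superharmonic, and \eqref{Sob} holds with $p=2$ and $q=2^\star$ by \cite{MS}. Theorem B applies with $\rho=|x|$ on bounded open subsets.

\item[$(d)$] \emph{Schr\"odinger operators.} Let $V$ be smooth and suppose that $\int_\Om(|\nabla u|^2+Vu^2)\dx\geq S\|u\|_q^2$ on $\test(\Om)$. Let $\phi$ be a positive solution of $(-\Delta+V)\phi=0$. The substitution $u=\phi v$ gives \eqref{Sob} for the measures $\phi^2\mathrm{d}x$ and $\mathrm{d}\nu=\phi^q\mathrm{d}x$. If $\phi_1$ is a positive supersolution, then $G=\phi_1/\phi$ is superharmonic for the measure $\phi^2\mathrm{d}x$. Hence Theorems B and D cover the Hardy weights $\frac14|\nabla\log(\phi_1/\phi)|^2$ of \cite{DFP} for such operators.
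\end{itemize}

\end{document}
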